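# Edgeworth expansions and a local limit theorem for the capacity of the range of random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** The capacity of the range of simple random walk on $\mathbb Z^d$ satisfies a Gaussian central limit theorem for $d\ge5$. We prove a one-term Edgeworth expansion and a local limit theorem in all these dimensions. For $d\ge6$ this gives the Berry–Esseen rate $O(n^{-1/2})$. For $d=5$ the Kolmogorov distance to the normal law has exact order $(\log n)^{-3/2}$.

## 1. Introduction

Let $S$ be simple random walk on $\mathbb Z^d$, $d\ge5$, and write $S[a,b]=\{S_a,\dots,S_b\}$. For a finite set $A$ and $x\in A$, let $\mathrm{es}_A(x)$ be the probability that the walk started at $x$ never returns to $A$. Put $\mathrm{Cap}(A)=\sum_{x\in A}\mathrm{es}_A(x)$. We write $\bar X=X-\mathbb EX$ and
$$X_n=\mathrm{Cap}(S[0,n]),\qquad v_n=\mathbb E\bar X_n^2,\qquad w_n=\mathbb E\bar X_n^3 .$$

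### Previous results

Jain and Orey [JO] proved that $X_n/n\to\alpha=\alpha_d>0$ almost surely. Asselah, Schapira and Sousi [ASS1] for $d\ge6$, and Schapira [Sch] for $d=5$, proved that $\bar X_n/\sqrt{v_n}$ is asymptotically standard normal, with
$$v_n\sim\sigma_d^2\,n\quad(d\ge6),\qquad v_n\sim\sigma_5^2\,n\log n\quad(d=5),\qquad \sigma_d>0. \tag{1.1}$$
In dimensions 3 and 4 the limit laws are not Gaussian [Ch, ASS2].

Later work gave laws of the iterated logarithm [DO], central limit theorems and invariance principles for other walks [CSS, MSS], and moderate and large deviations on the logarithmic scale [AS, AP]. To our knowledge, no Berry–Esseen bound, Edgeworth expansion or local limit theorem for $X_n$ has been obtained. The usual proof with $K$ blocks has errors of order $K^{-1/2}$ and $(K/n)^{1/2}$, so it does not go below $n^{-1/4}$.

### New results

Let $\Phi$ be the standard normal distribution function, and set
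$$F_n(x)=\mathbb P(\bar X_n\le x\sqrt{v_n}),\qquad \mathcal E_n(x)=\Phi(x)+\frac{w_n}{6v_n^{3/2}}(1-x^2)\Phi'(x).$$

**Theorem 1.**

(a) *Let $d\ge6$. There are $\delta>0$ and $\kappa_d\in\mathbb R$ such that $v_n=\sigma_d^2n+O(n^{2/5}\log n)$, $w_n=\kappa_dn+O(n^{19/20}\log n)$, and*
$$\|F_n-\mathcal E_n\|_\infty=O(n^{-1/2-\delta}).$$
*In particular, $\sqrt n\,\|F_n-\Phi\|_\infty\to|\kappa_d|/(6\sqrt{2\pi}\,\sigma_d^3)$.*

(b) *Let $d=5$. There is $\kappa_5<0$ such that $w_n\sim\kappa_5n^{3/2}$, and*
$$\|F_n-\mathcal E_n\|_\infty=O\big((\log\log n)^4(\log n)^{-2}\big).$$
*In particular, $(\log n)^{3/2}\|F_n-\Phi\|_\infty\to|\kappa_5|/(6\sqrt{2\pi}\,\sigma_5^3)>0$.*

**Theorem 2.** *For each $d\ge5$ there is $\delta>0$ such that, uniformly in $x\in\mathbb R$ and $n^{-\delta}\le h\le1$,*
$$\frac{\sqrt{v_n}}h\,\mathbb P(x<\bar X_n\le x+h)-\Phi'\big(x/\sqrt{v_n}\big)\longrightarrow0 .$$

We do not prove that $\kappa_d\ne0$ for $d\ge6$. If it vanishes, Theorem 1 gives a rate better than $n^{-1/2}$. For the centering $\alpha n$ we obtain the exact order in every dimension. Let $f(n)=\sqrt n$ for $d=5$, $f(n)=\log(2n)$ for $d=6$, and $f(n)=1$ for $d\ge7$.

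**Corollary 3.** *For $d\ge5$, as $n\to\infty$,*
$$\sup_x\big|\mathbb P(X_n-\alpha n\le x\sqrt{v_n})-\Phi(x)\big|\asymp f(n)/\sqrt{v_n}.$$

### Method

We estimate $\varphi_n(t)=\mathbb Ee^{it\bar X_n}$. Section 3 treats large frequencies by adding or removing single points at the bottom of narrow tunnels. Section 4 shows that, for $d\ge6$, the interaction between two halves of the walk is almost independent of their capacities. Section 5 shows that, for $d=5$, $\bar X_n/\sqrt n$ is close in law to a small Brownian functional plus an independent Gaussian. Section 6 proves $\kappa_5<0$.

Several ideas are borrowed. The dyadic decomposition comes from [LG, ASS1], and the insertion of loops is related to the backtracking argument in [ASS1]. The Brownian approximation of the interaction is modelled on [ASS2]. The measure $\nu$ below is familiar from random interlacements [Sz]. Expanding in interaction terms is classical for $U$-statistics [BGZ], and conditioning to create independent summands is used, for example, in [Ji].

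## 2. Preliminaries

Constants may depend on $d$ and on moment exponents. Let $p_k$ be the law of $S_k$, $G=\sum_kp_k$, $G_k=p_k*G=\sum_{j\ge k}p_j$, and $G(A,A')=\sum_{x\in A,y\in A'}G(x-y)$. Besides the law of large numbers and (1.1), we use the following known facts.

* From [LL]: $\|p_k\|_\infty\lesssim(1+k)^{-d/2}$ and $G(x)=a_d|x|^{2-d}+O(|x|^{-d})$ with $a_d>0$. Hence $\|G_k\|_\infty\lesssim(1+k)^{1-d/2}$ and $G*G(x)\lesssim(1+|x|)^{4-d}$.
* From [LL, Chapters 3 and 7]: $S$ can be coupled with a standard Brownian motion $B$ so that $\max_{k\le m}|S_k-B_k/\sqrt d|\le m^{1/3}$ with probability $1-O(1/m)$.
* From [ASS1, Lemma 3.2]: for independent walks $S,S'$ from $0$, $\|G(S[0,n],S'[0,n])\|_p\lesssim f(n)$ for every $p<\infty$.
* The Marcinkiewicz–Zygmund inequality: $\|\sum\xi_i\|_p\lesssim(\sum\|\xi_i\|_p^2)^{1/2}$ for independent centered $\xi_i$ and $p\ge2$.

The Fourier–Stieltjes transform of $\mathcal E_n(\cdot/\sqrt{v_n})$ is
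$$\psi_n(t)=e^{-v_nt^2/2}(1-iw_nt^3/6).$$
When $w_n/v_n^{3/2}$ is bounded, Esseen's smoothing inequality [Fe, XVI.3] gives, for every $T>0$,
$$\|F_n-\mathcal E_n\|_\infty\lesssim\int_{-T}^T|\varphi_n(t)-\psi_n(t)|\frac{dt}{|t|}+\frac1{T\sqrt{v_n}}. \tag{2.1}$$

### Capacity inequalities

The last-exit formula says that $\mathbb P_x(\text{hit }A)=\sum_{y\in A}G(x-y)\,\mathrm{es}_A(y)$, where time $0$ counts. For a finite set $\Lambda$, define a measure on paths by $\nu=\sum_{x\in\Lambda}\mathrm{es}_\Lambda(x)\mathbb P_x$. Applying the formula twice gives $\nu(\text{hit }A)=\mathrm{Cap}(A)$ for all $A\subset\Lambda$. For sets contained in $\Lambda$ we therefore have
$$\chi(A,A'):=\mathrm{Cap}(A)+\mathrm{Cap}(A')-\mathrm{Cap}(A\cup A')=\nu(\text{hit both }A\text{ and }A'),$$
$$\partial_x(A):=\mathrm{Cap}(A\cup\{x\})-\mathrm{Cap}(A)=\nu(\text{hit }x\text{ but not }A).$$
In particular, $\chi$ is increasing in each argument.

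By the Markov property, the paths visiting $x_1,\dots,x_k$ in this order have $\nu$-measure at most $\prod_iG(x_{i+1}-x_i)$. Hence
$$0\le\chi(A,A')\le2G(A,A'),\qquad 0\le\partial_x(A)-\partial_x(A\cup A')\le2G(\{x\},A'). \tag{2.2}$$
For $x\notin A$, the choice $\Lambda=A\cup\{x\}$ gives $\partial_x(A)=\mathrm{es}_{A\cup\{x\}}(x)\,\mathbb P_x(\text{avoid }A)$. So
$$\mathrm{es}_{A\cup\{x\}}(x)^2\le\partial_x(A)\le\mathbb P_x(\text{avoid }A). \tag{2.3}$$

Suppose that $A,A'$ are disjoint, with capacities $c,c'$, and that $g_-\le G(x-y)\le g_+$ on $A\times A'$. Then
$$2g_-cc'\big(1-g_+\max(c,c')\big)\le\chi(A,A')\le2g_+cc'. \tag{2.4}$$
To see this, take $\Lambda=A\cup A'$. A walk started in $A$ hits $A'$ with probability in $[g_-c',g_+c']$, and symmetrically. Since $\nu(\text{hit }A)=c$, the mass of paths starting in $A$ lies in $[c-g_+cc',c]$, and symmetrically. These two facts give (2.4).

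### Moments and blocks

By (2.2), time reversal and the quoted moment bound,
$$\|\chi(S[0,a],S[a,n])\|_p\lesssim f(n),\qquad 0\le a\le n. \tag{2.5}$$
Bisect $[0,n]$ repeatedly down to single steps, whose capacities are deterministic. At depth $j$ this produces at most $2^j$ independent terms $\chi$. Their centered sum has $L^p$ norm $\lesssim2^{j/2}f(\lceil n/2^j\rceil)$. Summing over $j$ gives
$$\|\bar X_n\|_p\lesssim\sqrt n\quad(d\ge6),\qquad\|\bar X_n\|_p\lesssim\sqrt n\log(2n)\quad(d=5). \tag{2.6}$$
Let $\chi^{(n)}=\chi(S[0,n],S[n,2n])$, whose mean is nondecreasing in $n$. Iterating $2\mathbb EX_n=\mathbb EX_{2n}+\mathbb E\chi^{(n)}$ gives
$$\mathbb E\chi^{(n)}\le\mathbb EX_n-\alpha n=\sum_{j\ge0}2^{-j-1}\mathbb E\chi^{(2^jn)}\lesssim f(n). \tag{2.7}$$

Given $0=n_0<\dots<n_K=n$, *block $j$* is the sequence of increments between times $n_{j-1}$ and $n_j$. Write
$$A_j=S[n_{j-1},n_j],\quad Y_j=\mathrm{Cap}(A_j),\quad D_j=S_{n_j}-S_{n_{j-1}},\quad\chi_{jk}=\chi(A_j,A_k).$$

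**Lemma 4.** *Suppose all block lengths lie in $[m,2m]$. Partition the blocks into groups, with ranges $R_1,R_2,\dots$. Let $\sum^*$ run over pairs $j<k$ in different groups. Then*
$$\mathbb E\Big|\sum_l\mathrm{Cap}(R_l)-X_n-{\sum}^*\chi_{jk}\Big|\lesssim\begin{cases}K,&d=5,\\K\log(2m)/m,&d\ge6.\end{cases}$$

*Proof.* Apply Bonferroni's inequalities for $\nu$ to each group and to the family of all blocks. The absolute value is then at most $\sum_{i<j<k}\nu(\text{hit }A_i,A_j\text{ and }A_k)$.

Consider times $s-a\le s\le s+b$ in blocks $i<j<k$. Put $\xi=S_s-S_{s-a}$ and $\xi'=S_{s+b}-S_s$. The $\nu$-measure of paths hitting all three points is at most
$$2\big[G(\xi)G(\xi')+G(\xi)G(\xi+\xi')+G(\xi')G(\xi+\xi')\big].$$
By independence, its mean is at most $6\|G_a\|_\infty\|G_b\|_\infty$. Sum over $a\ge s-n_{j-1}$ and $b\ge n_j-s$, noting that each time belongs to at most two blocks. The total is at most a constant times
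$$\sum_j\sum_{s=n_{j-1}}^{n_j}(1+s-n_{j-1})^{2-d/2}(1+n_j-s)^{2-d/2},$$
which satisfies the stated bound. ∎

## 3. Large frequencies

Let $\omega_n(t)=\mathbb E\big|\mathbb E[e^{itX_n}\mid S_n]\big|$, so that $|\varphi_n(t)|\le\omega_n(t)$.

**Proposition 5.** *For $d\ge5$ there is $\delta_0\in(0,1/10)$ such that*
$$\omega_n(t)\lesssim(|t|\sqrt n)^{-3/2}\quad(0<|t|\le1),\qquad\omega_n(t)\lesssim n^{-2/3}\quad(1\le|t|\le n^{\delta_0}).$$

*Proof.* **Step 1: a tunnel.** Put $T=\max(2,|t|)$, $L=\lceil\log T/\log d\rceil$ and
$$\mathcal T=\{0\}\cup\{ke_1\pm e_i:0\le k\le L,\ 2\le i\le d\}.$$
Fix a closed path from $0$ with range $\mathcal T$ and length $4(d-1)(L+1)$. Append the steps $e_2,-e_2$ to get *version 0*, or the steps $e_1,-e_1$ to get *version 1*. These two loops have the same length $\ell$. Their ranges are $\mathcal T$ and $\mathcal T\cup\{e_1\}$.

A walk from $e_1$ that avoids $\mathcal T$ must take its first $L$ steps along the first axis. By (2.3),
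$$\partial_{e_1}(A)\le d^{-L}\le1/T\qquad\text{whenever }A\supset\mathcal T. \tag{3.1}$$
In the other direction, let $R,R'$ be the ranges of independent walks from $0$, of any fixed lengths, and let $A=\mathcal T\cup R\cup R'$. We claim that
$$\mathbb E\,\partial_{e_1}(A)\ge e^{-CL}. \tag{3.2}$$

Extend both walks forever and start a third walk from $e_1$. For $N=C_1L$ steps, force the first two in direction $-e_1$ and the third in direction $e_1$. Then require of the continuations that

* the first two avoid $\{ke_1:1\le k\le N+1\}$;
* the third avoids $\mathcal T\cup\{ke_1:-N\le k\le1\}$ and the other two continuations.

By the bounds on $G$ and $G*G$, this fails with probability $\lesssim N\cdot N^{2-d}+N^{4-d}$. That is at most $1/2$ for a large integer $C_1$. Hence
$$\mathbb E\big[1_{e_1\notin A}\,\mathrm{es}_{A\cup\{e_1\}}(e_1)\big]\ge\tfrac12(2d)^{-3N},$$
and (3.2) follows from (2.3) and Jensen's inequality.

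**Step 2: independent switches.** Take $4\ell\le m\le n$ and $K=\lfloor n/m\rfloor$, and use the blocks $[(j-1)m,jm]$, $j\le K$. *Slot $j$* consists of the $\ell$ steps after time $s_j=(j-1)m+\lfloor m/2\rfloor$. Call it *active* if these steps form one of the two loops.

Let $\mathcal F$ be generated by the set of active slots and all increments outside them. Then $S_n$ and the points $x_j=S_{s_j}+e_1$ are $\mathcal F$-measurable. Given $\mathcal F$, the versions $\epsilon_j$ of the active slots are independent fair bits, and
$$X_n=\mathrm{Cap}\big(A^0\cup\{x_j:\epsilon_j=1\}\big)$$
for an $\mathcal F$-measurable set $A^0$.

Let $\nabla_j$ be the difference operator in $\epsilon_j$. Put $a_j=\mathbb E[\nabla_jX_n\mid\mathcal F]$ for active slots and $a_j=0$ otherwise. By (3.1) and (2.2),
$$0\le a_j\le1/T,\qquad|\nabla_i\nabla_jX_n|\le2G(x_i-x_j).$$
The Walsh expansion in the bits reads
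$$X_n=\mathbb E[X_n\mid\mathcal F]+\sum_ja_j(\epsilon_j-\tfrac12)+Q,$$
where $Q$ collects the terms of degree at least two. The squared coefficients of the terms containing both $i$ and $j$ sum to $\frac1{16}\mathbb E[(\nabla_i\nabla_jX_n)^2\mid\mathcal F]$. Since $G\in\ell^2$,
$$\mathbb EQ^2\le\sum_{i<j}\mathbb E\,G(x_i-x_j)^2\lesssim\sum_{i<j}((j-i)m)^{-5/2}\lesssim Km^{-5/2}.$$
Using $0\le\cos y\le e^{-y^2/2}$ for $|y|\le1/2$, we obtain
$$\omega_n(t)\le\mathbb E\exp\Big(-\frac{t^2}8\sum_ja_j^2\Big)+C|t|K^{1/2}m^{-5/4}. \tag{3.3}$$

**Step 3: the coefficients are not too small.** For active $j$, let $A_j^0$ be the range of block $j$ with version 0, and put $a_j^0=\partial_{x_j}(A_j^0)$. For inactive $j$ put $a_j^0=0$. The $a_j^0$ are i.i.d. and lie in $[0,1]$. By (3.2), their mean satisfies $\mu\ge(2d)^{-\ell}e^{-CL}\ge T^{-b}$ for some $b=b(d)$.

By (2.2), $a_j\ge a_j^0-\eta_j$, where
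$$\eta_j=2\cdot1_{j\text{ active}}\ \mathbb E\Big[\sum_{r\le n,\ r\notin[(j-1)m,jm]}G(S_r-x_j)\,\Big|\,\mathcal F\Big].$$
The slot is at least $m/4$ steps from both ends of its block. Jensen's inequality, time reversal and the Markov property give, as in [Sch, Section 2],
$$\mathbb E\eta_j^2\lesssim\mathbb E\Big(\sum_{r\ge m/4}G(S_r-e_1)\Big)^2\lesssim\sum_{r\ge m/4}\mathbb E\big[G(S_r-e_1)\,(G*G)(S_r-e_1)\big]\lesssim\frac1m.$$
The last step uses $\mathbb E(1+|S_r|)^{-4}\lesssim r^{-2}$.

Apply Hoeffding's inequality to $\sum a_j^0$ and Markov's inequality to $(\sum\eta_j)^2$. Outside an event of probability at most $e^{-\mu^2K/2}+C\mu^{-2}/m$, we have $\sum a_j\ge\mu K/4$, and hence $\sum a_j^2\ge\mu^2K/16$. With (3.3),
$$\omega_n(t)\lesssim\exp\big(-cT^{-2b}K\min(t^2,1)\big)+T^{2b}/m+|t|K^{1/2}m^{-5/4}.$$

For $|t|\le1$ we may assume that $u=|t|\sqrt n$ is large. The choice $m=\lfloor u^{3/2}\rfloor$ gives the bound $e^{-c\sqrt u}+u^{-3/2}+u^{-13/8}$. For $1\le|t|\le n^{\delta_0}$, take $m=\lfloor n^{3/4}\rfloor$ and $\delta_0$ small. ∎

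## 4. Dimensions $d\ge6$

### Intermediate frequencies

**Lemma 6.** *Fix $\epsilon>0$. Then $|\varphi_n(t)|\lesssim1/n$ for $n^{-1/2+\epsilon}\le|t|\le n^{-1/10}$.*

*Proof.* Use a fixed number $K$ of blocks of nearly equal lengths, and put $Z=\sum_{j<k}\chi_{jk}$. By monotonicity and (2.5), $\|\chi_{jk}\|_p\lesssim\log n$. Lemma 4 with singleton groups, followed by Taylor expansion of $e^{-itZ}$, gives
$$|\varphi_n(t)|\le\sum_{q=0}^{10}\big|\mathbb E[Z^qe^{it\sum Y_j}]\big|+O\big(|t|^{11}\log^{11}n+|t|n^{-1}\log n\big).$$
The error term is $O(1/n)$.

Each monomial $M$ in $Z^q$ is a function of at most 20 blocks and of the displacements $D_j$ of the other blocks. Condition on these data. Cauchy–Schwarz, independence and Proposition 5 give
$$\big|\mathbb E[Me^{it\sum Y_j}]\big|\le\|M\|_2\prod_{\text{other }j}\omega_{n_j-n_{j-1}}(t)^{1/2}\lesssim(\log n)^{10}\,n^{-3\epsilon(K-20)/4}.$$
Now choose $K$ large. ∎

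### Approximate factorization

For $n\ge2$, write $n=a+b$ with integers $a,b\ge n/3$. Let $\chi=\chi(S[0,a],S[a,n])$, and let $U$ be the centered sum of the capacities of these two pieces. Then $\bar X_n=U-\bar\chi$ and $\mathbb Ee^{itU}=\varphi_a(t)\varphi_b(t)$. Covariances below are bilinear.

**Lemma 7.** *For $|t|\le n^{-2/5}$,*
$$|\varphi_n(t)-\varphi_a(t)\varphi_b(t)|\lesssim t^2n^{2/5}+|t|n^{-1/4}.$$

*Proof.* By (2.5),
$$\varphi_n-\varphi_a\varphi_b=-it\,\mathrm{Cov}(\chi,e^{itU})+O(t^2\log^2n).$$
We may assume that $n$ is large. Cut both pieces into blocks of lengths in $[m,2m]$, where $m=\lfloor n^{2/3}\rfloor$. There are $K\asymp n^{1/3}$ blocks. Put $\epsilon=|t|\sqrt m\le n^{-1/15}$.

Adding blocks one at a time, (2.5) gives $\|U-\sum\bar Y_j\|_2\lesssim K\log n$. Apply Lemma 4 with the two pieces as groups. Blocks outside $[j,k]$ are independent of $\chi_{jk}$ and contribute a factor of modulus at most one. Thus
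$$|\mathrm{Cov}(\chi,e^{itU})|\le{\sum}^*|C_{jk}|+O\Big(|t|K\log^2n+\frac{K\log n}m\Big),\qquad C_{jk}=\mathrm{Cov}\big(\chi_{jk},e^{it\sum_{l=j}^k\bar Y_l}\big).$$
It suffices to show that $\sum^*|C_{jk}|\lesssim\epsilon K^{1/5}$, since $\epsilon K^{1/5}\asymp|t|n^{2/5}$.

Let $r=k-j-1$. At most $r+1$ pairs have a given value of $r$. Cauchy–Schwarz gives $|C_{jk}|\lesssim\epsilon\sqrt{r+2}\,\log n$, so the pairs with $r<\log^2n$ contribute $O(\epsilon\log^6n)$. It remains to prove that
$$|C_{jk}|\lesssim\epsilon\,r^{-9/5}\qquad\text{for }r\ge\log^2n. \tag{4.1}$$

Put $D=\sum_{j<l<k}D_l$, $A=A_j-S_{n_j}$ and $A'=A_k-S_{n_{k-1}}$, so that $\chi_{jk}=\chi(A,A'+D)$. Let $p$ be the law of $D$, and define
$$q(z)=\mathbb E\big[e^{it\sum_{j<l<k}\bar Y_l};D=z\big],\qquad q_0=\sum_zq(z),\qquad h(z)=\mathbb E\big[\chi(A,A'+z)e^{it(\bar Y_j+\bar Y_k)}\big].$$
By independence,
$$C_{jk}=\sum_zh(z)\big(q(z)-q_0p(z)\big)+q_0\,\mathrm{Cov}\big(\chi_{jk},e^{it(\bar Y_j+\bar Y_k)}\big). \tag{4.2}$$
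Given blocks $j$ and $k$, the mean of $\chi_{jk}$ is $\lesssim m^2\|G_{mr}\|_\infty\lesssim r^{-2}$. So the last term in (4.2) is $O(\epsilon r^{-2})$.

For the first term, (2.2) gives $|h|\le2\sum_{s,s'\le2m}G_{s+s'}$. Since $\|p_s\|_{5/3}\le\|p_s\|_\infty^{2/5}\lesssim(1+s)^{-6/5}$, we get $\|h\|_{5/3}\lesssim m^{9/5}$. By the Hölder and Hausdorff–Young inequalities, the first term is at most
$$Cm^{9/5}\,\|\hat q-q_0\hat p\|_{L^{5/3}(\mathbb T^d)}. \tag{4.3}$$

For $\theta\in\mathbb T^d$ put $y=\min\big(1,\,m\,\mathrm{dist}(\theta,\{0,(\pi,\dots,\pi)\})^2\big)$. Then $|\mathbb Ee^{i\theta\cdot D_l}|\le e^{-cy}$. The standard deviation of $\cos(\theta\cdot D_l)$ is $O(y)$, because $\mathbb E|D_l|^4\lesssim m^2$ and $D_l$ has deterministic parity. The pairs $(Y_l,D_l)$ and $(Y_l,-D_l)$ have the same law, so
$$\mathbb Ee^{it\bar Y_l+i\theta\cdot D_l}-\mathbb Ee^{it\bar Y_l}\,\mathbb Ee^{i\theta\cdot D_l}=\mathrm{Cov}\big(e^{it\bar Y_l},\cos(\theta\cdot D_l)\big)=O(\epsilon y).$$
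As $\epsilon$ is small, both terms on the left have modulus at most $e^{-c'y}$. Telescoping the product over the $r$ intermediate blocks gives
$$|\hat q(\theta)-q_0\hat p(\theta)|\lesssim r\epsilon y\,e^{-c'(r-1)y}\lesssim\epsilon e^{-c''ry}.$$
The norm in (4.3) is therefore $\lesssim\epsilon\big((mr)^{-3}+e^{-cr}\big)^{3/5}\lesssim\epsilon(mr)^{-9/5}$, where we used $r\ge\log^2n$. This proves (4.1). ∎

### Proof of Theorem 1(a)

**The cumulants.** Set
$$\zeta(t)=-\tfrac12(v_n-v_a-v_b)t^2-\tfrac i6(w_n-w_a-w_b)t^3.$$
The derivative of $e^{iy}-\sum_{j\le3}(iy)^j/j!$ is bounded by $|y|^3/6$. Comparing its values at $t\bar X_n$ and $tU$, and using (2.5) and (2.6), we get for all $t$
$$\varphi_n-\varphi_a\varphi_b=\zeta+O(t^4n^{3/2}\log n). \tag{4.4}$$
Take $t=n^{-11/20}$ and apply Lemma 7. The real and imaginary parts give
$$|v_n-v_a-v_b|\lesssim n^{2/5}\log n,\qquad|w_n-w_a-w_b|\lesssim n^{19/20}\log n. \tag{4.5}$$

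Hence $w^*(n)=\lim_j2^{-j}w_{2^jn}$ exists and differs from $w_n$ by $O(n^{19/20}\log(2n))$. It satisfies $w^*(n)=w^*(\lfloor n/2\rfloor)+w^*(\lceil n/2\rceil)$, so $w^*(n)=\kappa_dn$ with $\kappa_d=w^*(1)$. The same argument applies to $v_n$.

**Small frequencies.** Put $g_n(t)=\exp(-v_nt^2/2-iw_nt^3/6)$. With $a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil$, define
$$\rho_n=(\varphi_n-\varphi_a\varphi_b)-(g_n-g_ag_b).$$
Since $|g_n-g_ag_b|\le|\zeta|$, Lemma 7 and (4.5) give
$$|\rho_n|\lesssim\big(|t|n^{-1/4}+t^2n^{2/5}+|t|^3n^{19/20}\big)\log n\qquad(|t|\le n^{-2/5}). \tag{4.6}$$
For $|t|\le n^{-1/2}$ we have $|\zeta|\lesssim t^2\sqrt n$ and $g_n-g_ag_b=g_ag_b(e^\zeta-1)=\zeta+O(t^4n^{3/2})$. So (4.4) gives
$$|\rho_n|\lesssim t^4n^{3/2}\log n\qquad(|t|\le n^{-1/2}). \tag{4.7}$$

We have $\varphi_1=g_1=1$ and $|\varphi_n-g_n|\le|\varphi_a-g_a|+|\varphi_b-g_b|+|\rho_n|$. Thus $|\varphi_N-g_N|$ is at most the sum of $|\rho_n|$ over the internal nodes of the bisection tree of $[0,N]$.

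Let $t=u/\sqrt N$ with $|u|\le N^{1/400}$. There are $O(N^{1/30})$ nodes of size at least $N^{29/30}$. By (4.6), each contributes $\lesssim(|u|+|u|^3)N^{-11/20}\log N$. To the smaller nodes we apply (4.7), noting that $O(N2^{-j})$ of them have size in $[2^j,2^{j+1})$. Altogether,
$$|\varphi_N(t)-g_N(t)|\lesssim(|u|+u^4)N^{-31/60}\log N. \tag{4.8}$$

**Conclusion.** Apply (2.1) with $T=n^{\delta_0}$, and write $t=u/\sqrt n$. Note that $|g_n-\psi_n|\lesssim n^{-1}u^6e^{-cu^2}$, and that $\psi_n$ is negligible for $|u|>n^{1/400}$. The integral has three parts:

* $|u|\le n^{1/400}$ contributes $O(n^{-1/2-1/150}\log n)$, by (4.8);
* $n^{1/400}\le|u|\le n^{2/5}$ contributes $O(n^{-1}\log n)$, by Lemma 6;
* the rest contributes $O(n^{-3/5}\log n)$, by Proposition 5.

This proves the expansion with $\delta=\min(\delta_0,1/200)$. The last assertion follows from $\sup_x|1-x^2|\Phi'(x)=(2\pi)^{-1/2}$. ∎

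## 5. Dimension five

Let $B$ be standard Brownian motion in $\mathbb R^5$. For $H$ a power of two, cut $[0,1]$ into $H$ equal intervals. Let $B^{(j)}$ be the increment process of $B$ on the $j$th interval, and let $\mathcal D_H$ be the set of pairs $s<t$ in different intervals. Put
$$\gamma_H=\iint_{\mathcal D_H}|B_t-B_s|^{-3}\,ds\,dt,\qquad\beta=2\cdot5^{3/2}a_5\alpha^2.$$
The set of $s$ with $(s,s+r)\in\mathcal D_H$ has measure at most $Hr$. Hence $\mathbb E\gamma_H\lesssim H$, and
$$\mathbb E\iint_{\mathcal D_H}\frac{1_{|B_t-B_s|\le\rho}}{|B_t-B_s|^3}\,ds\,dt\lesssim H\int_{|x|\le\rho}|x|^{-4}dx\lesssim H\rho. \tag{5.1}$$

### Brownian approximation

**Lemma 8.** *For all $H\ge2$ and $p<\infty$, $\|\bar\gamma_H\|_p\lesssim\log H$.*

*Fix $C_0$, let $H\le(\log n)^{C_0}$, and cut the walk at the times $\lfloor jn/H\rfloor$. There is a coupling in which the pairs (block $j$, $B^{(j)}$) are independent, each pair is invariant in law under a simultaneous sign change, and, for some $c>0$,*
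$$\Big\|n^{-1/2}\Big(\sum_{j\le H}Y_j-X_n\Big)-\beta\gamma_H\Big\|_3\lesssim n^{-c}. \tag{5.2}$$

*Proof.* Apply the strong approximation independently in each block, and multiply each coupled pair by an independent fair sign. Take a power of two $N\asymp n^{1/100}$, and refine the partition into *fine blocks* at the times $\lfloor in/N\rfloor$. There is an event $\Omega$ of probability $1-O(n^{-c})$ on which:

* $\sup_{s\le1}|S_{\lfloor ns\rfloor}-\sqrt{n/5}\,B_s|\le n^{2/5}$;
* $B$ oscillates by at most $N^{-2/5}$ on each interval $J_i=[(i-1)/N,i/N]$;
* each fine block has capacity $(\alpha n/N)(1+O(n^{-1/4}))$.

The last item follows from (2.6), (2.7) and Chebyshev's inequality.

By Lemma 4, up to an error $O(N)$ in $L^1$, the quantity $\sum Y_j-X_n$ equals the sum of $\chi_{ik}$ over fine blocks $i<k$ lying in different original blocks. Put $\rho=N^{-1/10}$, and call such a pair *far* if $|B_{k/N}-B_{i/N}|\ge\rho$. On $\Omega$, (2.4) and the asymptotics of $G$ give, for each far pair,
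$$\chi_{ik}=\big(1+O(N^{-3/10})\big)\,\beta\sqrt n\iint_{J_i\times J_k}|B_t-B_s|^{-3}\,ds\,dt.$$

On $\Omega$, the remaining pairs contribute $O(H\rho)$ in mean to $\gamma_H$, by (5.1). For the walk, at most $H(r+1)$ pairs of times at distance $r$ straddle one of the original cuts, and $\sum_r(r+1)p_r=G*G$. By (2.2), on $\Omega$ the remaining $\chi_{ik}$ therefore contribute in mean at most
$$CH\sum_{|x|\le2\rho\sqrt n}G(x)\,(G*G)(x)\lesssim H\rho\sqrt n.$$
So the difference in (5.2), multiplied by $1_\Omega$, has $L^1$ norm $O(n^{-c})$.

Take $H=2$. Then (2.5) and Fatou's lemma show that $\gamma_2$ has all moments. By scaling, $\gamma_{2H}-\gamma_H$ is a sum of $H$ independent copies of $H^{-1/2}\gamma_2$. Hence $\|\bar\gamma_{2H}-\bar\gamma_H\|_p\lesssim1$, which proves the first assertion.

Both variables in (5.2) now have all $L^p$ norms $O(H)$. Hölder's inequality removes $1_\Omega$ and upgrades $L^1$ to $L^3$, with a smaller $c$. ∎

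### Splitting off a Gaussian

**Lemma 9.** *There is $c>0$ and, for each large power of two $H$, a centered random variable $U_H$ with $\|U_H\|_4\lesssim\log H$, such that the following holds.*

*Let $W_1,\dots,W_H$ be centered, with $\|W_j\|_4\le\lambda H^{-1/2}$ for some $\lambda\ge\log H$. Suppose that the pairs $(W_j,B^{(j)})$ are independent and that $(W_j,B^{(j)})\overset d=(W_j,-B^{(j)})$. Put $Z=\sum_jW_j-\beta\bar\gamma_H$. Then there is $s\ge0$ such that*
$$|\mathbb EZ^2-s-\mathbb EU_H^2|+|\mathbb EZ^3-\mathbb EU_H^3|\lesssim\lambda^3H^{-c},$$
$$\big|\mathbb Ee^{iuZ}-e^{-su^2/2}\,\mathbb Ee^{iuU_H}\big|\lesssim\lambda^3H^{-c}(|u|+|u|^3)\qquad(u\in\mathbb R).$$

*Proof.* Let $K$ be the largest power of two with $K^{36}\le H$. Put
$$M=K^{18},\qquad\mathcal G=\sigma(B_{i/M}:i\le M),\qquad U_H=-\beta\,\mathbb E[\bar\gamma_H\mid\mathcal G].$$
The bound on $\|U_H\|_4$ follows from Lemma 8. We need two estimates.

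First, let $\zeta_j$ be the total increment of $B^{(j)}$. The function $\mathbb E[W_j\mid\zeta_j]$ is centered and even, so its Hermite expansion starts in degree two. Conditioning $W_j$ on $\mathcal G$ amounts to conditioning this function on the increment of $B$ over the surrounding cell of length $1/M$. That increment has correlation $(M/H)^{1/2}$ with $\zeta_j$. Mehler's formula gives $\|\mathbb E[W_j\mid\mathcal G]\|_2\le(M/H)\|W_j\|_2$. Use the triangle inequality within each cell and independence between cells to get
$$\Big\|\sum_j\mathbb E[W_j\mid\mathcal G]\Big\|_2\le\lambda(M/H)^{1/2}\le\lambda/K. \tag{5.3}$$

Second, in $\gamma_K$ replace $|x|^{-3}$ by $\min(|x|^{-3},\rho^{-3})$, and then replace $B_t$ by $B_{\lfloor Mt\rfloor/M}$. The result is $\mathcal G$-measurable. By (5.1) and the Lipschitz constant $3\rho^{-4}$, the $L^1$ error is $\lesssim K\rho+\rho^{-4}M^{-1/2}$. Taking $\rho=K^{-2}$ gives
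$$\|\gamma_K-\mathbb E[\gamma_K\mid\mathcal G]\|_1\lesssim1/K. \tag{5.4}$$

Now write $Z=\sum_{l\le K}T_l-\beta\bar\gamma_K$. Here $T_l$ collects the $W_j$, and the part of $-\beta\bar\gamma_H$, belonging to the $l$th interval of length $1/K$. By the Marcinkiewicz–Zygmund inequality, scaling and Lemma 8, $\|T_l\|_4\lesssim\lambda K^{-1/2}$. With $\xi_l=T_l-\mathbb E[T_l\mid\mathcal G]$, we have
$$Z=U_H+\sum_l\xi_l+R,\qquad R=\sum_j\mathbb E[W_j\mid\mathcal G]-\beta\big(\gamma_K-\mathbb E[\gamma_K\mid\mathcal G]\big).$$
By (5.3) and (5.4), $\|R\|_1\lesssim\lambda/K$. Also $\|R\|_4+\|Z\|_4\lesssim\lambda$. Interpolation gives $\|R\|_3\lesssim\lambda K^{-1/9}$, so $R$ can be discarded in all the assertions.

Given $\mathcal G$, the $\xi_l$ are independent and centered. Their conditional variances $s_l$ depend on disjoint increments of $B$, so they are independent. With $s=\sum_l\mathbb Es_l$,
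$$\Big\|\sum_ls_l-s\Big\|_2\lesssim\lambda^2K^{-1/2},\qquad\sum_l\mathbb E|\xi_l|^3\lesssim\lambda^3K^{-1/2}.$$
The variable $U_H+\sum\xi_l$ has second moment $\mathbb EU_H^2+s$ and third moment
$$\mathbb EU_H^3+3\,\mathbb E\Big[U_H\Big(\sum_ls_l-s\Big)\Big]+\sum_l\mathbb E\xi_l^3.$$
This gives the moment estimates. Finally, Taylor's formula gives
$$\big|\mathbb E[e^{iu\xi_l}\mid\mathcal G]-e^{-s_lu^2/2}\big|\lesssim|u|^3\,\mathbb E[|\xi_l|^3\mid\mathcal G].$$
Take the product over $l$, replace $\sum s_l$ by $s$, multiply by $e^{iuU_H}$, and take expectations. ∎

### Proof of Theorem 1(b)

Apply Lemma 9 with $\lambda\asymp\log H$ twice: first with $W_j=0$, and then with the $H$ independent terms making up $-\beta(\bar\gamma_{2H}-\bar\gamma_H)$. Both $-\beta^3\mathbb E\bar\gamma_H^3$ and $-\beta^3\mathbb E\bar\gamma_{2H}^3$ are within $O(H^{-c}\log^3H)$ of $\mathbb EU_H^3$. These errors are summable over powers of two. Therefore
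$$\Gamma=\lim_{H\to\infty}\mathbb E\bar\gamma_H^3$$
exists and is finite, and $\mathbb EU_H^3\to-\beta^3\Gamma$.

Next, use the coupling of Lemma 8 and take $W_j=\bar Y_j/\sqrt n$. By (2.6) we can take $\lambda\asymp\log n$. Choose $H\asymp(\log n)^{C_0}$, with $C_0$ so large that $\lambda^3H^{-c}\lesssim(\log n)^{-20}$. By (5.2), the conclusions of Lemma 9 hold for $\bar X_n/\sqrt n$ in place of $Z$. In particular,
$$w_n/n^{3/2}\to\kappa_5:=-\beta^3\Gamma.$$
Proposition 10 below shows that $\kappa_5<0$.

Put $V=v_n/n\asymp\log n$ and $h=\log H\asymp\log\log n$. Since $\mathbb EU_H^2\lesssim h^2$, we have $s\ge V/2$ for large $n$. Moreover, for all real $u$,
$$\mathbb Ee^{iuU_H}=e^{-u^2\mathbb EU_H^2/2}\big(1-iu^3\mathbb EU_H^3/6\big)+O(h^4u^4).$$
This is Taylor's formula when $h|u|\le1$, and is immediate otherwise. Combining it with Lemma 9 gives
$$\big|(\varphi_n-\psi_n)(u/\sqrt n)\big|\lesssim h^4u^4e^{-Vu^2/4}+(\log n)^{-20}(|u|+|u|^5). \tag{5.5}$$
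Now (2.1) with $T=n^{-1/2}\log^2n$ yields $\|F_n-\mathcal E_n\|_\infty\lesssim h^4V^{-2}+(\log n)^{-5/2}$, as required. ∎

## 6. The third cumulant in dimension five

**Proposition 10.** $\Gamma>0$.

*Proof.* **Step 1: an integral formula.** Let $I_1,I_2,I_3$ be intervals with lengths $\ell_i$ and Brownian increments $B(I_i)$. Put $\rho_{ij}=|I_i\cap I_j|/\sqrt{\ell_i\ell_j}$. We use
$$|x|^{-3}=\text{const}\cdot\int_0^\infty\lambda^{1/2}e^{-\lambda|x|^2/2}\,d\lambda.$$
With $\theta_i=\lambda_i\ell_i/(1+\lambda_i\ell_i)$, the Gaussian determinant formula reads
$$\mathbb E\prod_ie^{-\lambda_i|B(I_i)|^2/2}=\det(r_{ij})^{-5/2}\prod_i(1-\theta_i)^{5/2},$$
where $r_{ii}=1$ and $r_{ij}=\rho_{ij}\sqrt{\theta_i\theta_j}$ for $i\ne j$. Also $\lambda^{1/2}(1-\theta)^{5/2}d\lambda=\ell^{-3/2}\theta^{1/2}d\theta$.

Let the $\theta_i$ now be independent with density $\frac32\theta^{1/2}$ on $(0,1)$. Their first three moments are $\frac35,\frac37,\frac13$. With $c_0=\mathbb E|B_1|^{-3}$, we obtain
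$$\mathbb E\prod_{i=1}^3\big(|B(I_i)|^{-3}-c_0\ell_i^{-3/2}\big)=c_0^3(\ell_1\ell_2\ell_3)^{-3/2}\,\mathcal K,\qquad\mathcal K=\mathbb E\Psi(r_{12},r_{13},r_{23}),$$
where
$$\Psi(a,b,c)=(1-a^2-b^2-c^2+2abc)^{-5/2}-\sum_{z=a,b,c}(1-z^2)^{-5/2}+2.$$
Let $d\mu=\prod_i\ell_i^{-3/2}dI_i$, where $dI$ is Lebesgue measure on the endpoints of $I\subset[0,1]$. Since $\gamma_H\in L^3$, Fubini's theorem gives $\mathbb E\bar\gamma_H^3=c_0^3\int_{\mathcal D_H^3}\mathcal K\,d\mu$.

**Step 2: a pointwise bound.** For the arguments occurring above, we claim that
$$\Psi(a,b,c)+5abc\ge\max\big(0,\ \tfrac{35}4a^2b^2-\tfrac{35}8c^4\big). \tag{6.1}$$
The left side is symmetric. The second entry of the maximum is largest, and nonnegative, when $c$ is the smallest argument. So assume $c\le a,b$.

Write $P(z)=(1-z^2)^{-5/2}-1=\sum_{k\ge1}b_kz^{2k}$. Then $b_1=\frac52$, $b_2=\frac{35}8$ and $0<b_k\le b_1b_{k-1}$. The determinant equals $(1-a^2)(1-b^2)-(c-ab)^2$. By convexity of $x^{-5/2}$,
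$$\Psi\ge P(a)P(b)+\tfrac52(c-ab)^2-P(c).$$
Also $P(a)P(b)\ge\frac{25}4a^2b^2+\sum_{k\ge3}b_kc^{2k}$. These two inequalities give (6.1).

When $c=0$, the binomial series has nonnegative terms and gives
$$\Psi(a,b,0)\ge\tfrac{35}4a^2b^2+\tfrac{315}{16}(a^4b^2+a^2b^4). \tag{6.2}$$

By (6.1), $\mathcal K^+:=\mathcal K+\frac{27}{25}\rho_{12}\rho_{13}\rho_{23}\ge0$. Step 4 shows that $\mathcal N:=\int\rho_{12}\rho_{13}\rho_{23}\,d\mu$ is finite. By monotone convergence,
$$\Gamma/c_0^3=\int\mathcal K^+d\mu-\tfrac{27}{25}\,\mathcal N. \tag{6.3}$$

**Step 3: the positive part.** We keep two types of configurations in which $I_1$ contains the other two intervals. Each type has six labelings. By scaling we may take $I_1=[0,1]$, at the cost of the factor $\int_0^1(1-\ell)\ell^{-1/2}d\ell=\frac43$.

*Nested intervals $I_3\subset I_2\subset I_1$.* Write $\ell_2=x$ and $\ell_3=xy$. Applying (6.1) to $(r_{12},r_{23},r_{13})$ gives $\mathcal K^+\ge\frac{27}{20}xy-\frac{45}{56}x^2y^2$. The measure is $x^{-1}(1-x)y^{-3/2}(1-y)\,dx\,dy$ on $(0,1)^2$. The integral is at least
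$$\tfrac{27}{20}\cdot\tfrac23-\tfrac{45}{56}\cdot\tfrac2{45}=\tfrac9{10}-\tfrac1{28}.$$

*Disjoint intervals, with $I_2$ to the left of $I_3$.* By (6.2), $\mathcal K^+\ge\frac{27}{20}\ell_2\ell_3+\frac{27}{16}(\ell_2^2\ell_3+\ell_2\ell_3^2)$. By Dirichlet's integral formula, the integral is at least
$$\tfrac{27}{20}\cdot\tfrac\pi6+2\cdot\tfrac{27}{16}\cdot\tfrac\pi{48}=\tfrac{9\pi}{40}+\tfrac{9\pi}{128}.$$

Consequently,
$$\int\mathcal K^+d\mu\ge8\Big(\frac9{10}-\frac1{28}+\frac{9\pi}{40}+\frac{9\pi}{128}\Big)>14.33. \tag{6.4}$$

**Step 4: the negative part.** The integrand of $\mathcal N$ with respect to $\prod dI_i$ is $\prod_{i<j}|I_i\cap I_j|\prod_i\ell_i^{-5/2}$. The translations that put a given triple inside $[0,1]$ have measure at most
$$(1-\max_i\ell_i)_+=\int_0^11_{\max_i\ell_i\le r}\,dr.$$
By scaling, the integral over triples in $\mathbb R$ modulo translation, restricted to $\max_i\ell_i\le r$, is $r^{1/2}$ times its value at $r=1$.

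To compute that value, write the three overlaps as integrals over three points. Each interval must then contain a specified pair of these points. For a pair at distance $u\le1$, integrating over the interval gives
$$A(u)=\int_u^1(\ell-u)\ell^{-5/2}d\ell=\tfrac43u^{-1/2}-2+\tfrac23u.$$
The three points have six orderings. So the value at $r=1$ is $6J$, where $J=\int_0^1(A*A)(u)A(u)\,du$, and hence $\mathcal N\le4J$. Direct integration gives
$$(A*A)(u)=\tfrac{16\pi}9-\tfrac{32}3u^{1/2}+4u+\tfrac{64}{27}u^{3/2}-\tfrac43u^2+\tfrac2{27}u^3,$$
$$\int_0^1u^kA(u)\,du=\frac1{(k+\frac12)(k+1)(k+2)}.$$
Thus $J=\frac{16\pi}9-\frac{727}{315}<3.2772$, and $\frac{27}{25}\mathcal N<14.16$. With (6.3) and (6.4), this proves $\Gamma>0$. ∎

## 7. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Let $T=n^{\delta_0}$. We first show that
$$\sqrt{v_n}\int_{-T}^T\big|\varphi_n(t)-e^{-v_nt^2/2}\big|\,dt\to0. \tag{7.1}$$
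By Proposition 5, the range $1\le|t|\le T$ contributes $O(\sqrt{v_n}\,n^{\delta_0-2/3})=o(1)$. On $|t|\le1$, substitute $u=t\sqrt n$.

For $d\ge6$, the central limit theorem gives pointwise convergence in $u$, and Proposition 5 gives the integrable bound $C\min(1,|u|^{-3/2})$. For $d=5$, the range $|u|\le\log^2n$ contributes $o(1)$ by (5.5). By Proposition 5, the rest contributes
$$\lesssim\sqrt{\log n}\int_{\log^2n}^\infty u^{-3/2}du=o(1).$$
This proves (7.1).

Let $I=(x,x+h]$. Selberg's construction [Va] gives continuous integrable functions $g_-\le1_I\le g_+$ whose Fourier transforms are supported in $[-T,T]$ and which satisfy $\int(g_+-g_-)\lesssim1/T$. Let $Z_n$ have law $N(0,v_n)$. Fourier inversion and (7.1) give, uniformly in $I$,
$$|\mathbb Eg_\pm(\bar X_n)-\mathbb Eg_\pm(Z_n)|\le(h+C/T)\,o(v_n^{-1/2}).$$
Also $\mathbb E(g_+-g_-)(Z_n)\lesssim1/(T\sqrt{v_n})$. If $h\ge n^{-\delta}$ with $\delta<\delta_0$, it follows that
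$$\mathbb P(\bar X_n\in I)=\mathbb P(Z_n\in I)+o(h/\sqrt{v_n}).$$
For $h\le1$ this is the assertion. ∎

**Proof of Corollary 3.** We first show that $\mathbb EX_n-\alpha n\asymp f(n)$. By (2.7), it suffices to prove $\mathbb E\chi^{(n)}\gtrsim f(n)$. For $d\ge7$ this follows from $\chi^{(n)}\ge\mathrm{Cap}(\{0\})$.

For $d=5,6$, cut both halves of $[0,2n]$ into blocks of lengths in $[m,2m]$, with $m=\lfloor n^{2/3}\rfloor$. Consider blocks $j,k$ separated by $r\ge r_0$ other blocks, where $r_0$ is a large constant. With probability bounded below, both have capacity at least $\alpha m/2$ and diameter at most $C\sqrt m$, and the displacement between them has norm in $[\sqrt{mr},2\sqrt{mr}]$. So (2.4) gives $\mathbb E\chi_{jk}\gtrsim m^2(mr)^{1-d/2}$. By Lemma 4,
$$\mathbb E\chi^{(n)}\ge c\sum_{r_0\le r\le cn/m}r\,m^2(mr)^{1-d/2}-o(f(n))\gtrsim f(n).$$

Put $\epsilon_n=(\mathbb EX_n-\alpha n)/\sqrt{v_n}\asymp f(n)/\sqrt{v_n}$, which tends to $0$. By Theorem 1, uniformly in $x$,
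$$\mathbb P(X_n-\alpha n\le x\sqrt{v_n})=\mathcal E_n(x-\epsilon_n)+o(\epsilon_n),$$
and $w_n/v_n^{3/2}=O(\epsilon_n)$. This gives the upper bound. For the lower bound take $x=1+\epsilon_n$ and use $\mathcal E_n(1)=\Phi(1)$. ∎
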